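\documentclass[reqno,12pt]{amsart}

\usepackage{amsmath, amssymb}
\usepackage{mathrsfs}

\numberwithin{equation}{section}

\newcommand{\1}{\mathbf{1}}
\newcommand{\0}{\mathbf{0}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\dl}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\gm}{\gamma}
\newcommand{\lm}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ot}{\otimes}
\newcommand{\mfsl}{\mathfrak{sl}}
\newcommand{\Vaff}{V^{\mathrm{aff}}}
\newcommand{\Laff}{L_{\widehat{\mfsl}_2}}
\newcommand{\CY}{\mathcal{Y}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\orbit}{\mathscr{O}}
\newcommand{\abs}[1]{\lvert{#1}\rvert}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Mat}{Mat}

\newtheorem{theorem}{Theorem}[section]
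\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[$\Z_k$-code VOAs and a reversal of coordinates]
{$\Z_k$-code vertex operator algebras and\\ a reversal of coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Arakawa, Yamada, and Yamauchi attached a rational and $C_2$-cofinite
vertex operator algebra to a $\Z_k$-code, exhibited it as a commutant in a
lattice vertex operator algebra, classified its irreducible modules, and found
all of them in lattice modules. We give a short proof of their theorem.
An involution of the lattice provides an explicit basis for the endomorphism
algebra of each induced module, and the structure constants are the values of
the lattice cocycle. One argument covers every $k \ge 2$, twisted and untwisted
modules, and the superalgebra case.
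\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $k \ge 2$ be an integer. The vectors of the simple affine vertex operator
algebra $\Laff(k,0)$ that commute with its Heisenberg subalgebra form the
parafermion vertex operator algebra $M^0 = K(\mfsl_2,k)$. This algebra is
rational and $C_2$-cofinite, and its irreducible modules and fusion rules are
known \cite{ALY2014, ALY2019, DLY2009, DW2016}. Among the irreducible modules
are simple currents $M^j$, $j \in \Z_k$, which fuse according to the addition
in $\Z_k$.

A $\Z_k$-code, that is, a subgroup $D$ of $(\Z_k)^\ell$, thus determines a module
\[
  M_D = \bigoplus_{\xi \in D} M^{\xi_1} \ot \cdots \ot M^{\xi_\ell}
\]
for $M_\0 = (M^0)^{\ot \ell}$. Vertex operator algebras of this form go back to
Miyamoto \cite{Miyamoto1996, Miyamoto1998} for $k = 2$, and to Kitazume,
Miyamoto, and Yamada \cite{KMY2000} for $k = 3$. The general case is due to
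Arakawa, Yamada, and Yamauchi \cite{AYY2016, AYY}. The purpose of this article
is to give a simpler proof of the main theorem of \cite{AYY}.

That theorem says the following. If $(\xi|\xi) = 0$ for every $\xi \in D$, then
$M_D$ is the commutant of $K(\mfsl_k,2)^{\ot \ell}$ in $V_{\Gamma_D}$ for an even
lattice $\Gamma_D \supset N^\ell$, where $N = \sqrt{2}A_{k-1}$. It is of
CFT-type, simple, self-dual, $C_2$-cofinite, and rational. For a character
$\chi$ of $D$, each irreducible $\chi$-twisted $M_D$-module occurs in
$V_{(N^\circ)^\ell}$, and in $V_{(\Gamma_D)^\circ}$ if $\chi = 1$. These modules
are the summands of the modules induced from irreducible $M_\0$-modules $X$, and
\[
  M_D \boxtimes_{M_\0} X \cong
  \bigoplus_{s=1}^{\abs{D_X \cap D_X^\perp}} (U^s)^{\oplus m},
  \qquad m^2 = [D_X : D_X \cap D_X^\perp],
\]
where $D_X$ is the stabilizer of $X$ in $D$ and the $U^s$ are irreducible and
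inequivalent. We prove all of this (Theorem \ref{thm:A}), together with the
statements of \cite{AYY} on superalgebras (Theorem \ref{thm:B}).

The proof in \cite{AYY} has two parts. In the first, all cosets of $N$ in
$N^\circ$ are listed, and the corresponding $V_N$-modules are decomposed under
$M^0$ and $k-1$ Virasoro algebras. The second applies the representation theory
of simple current extensions \cite{Lam2001, Yamauchi2004}. There the induced
module is controlled by a $2$-cocycle of $D_X$ which comes from the
associativity of intertwining operators. The cocycle is identified separately
for $k \equiv 0$ and $k \equiv 2 \pmod 4$, by means of the extension
$M^0 \oplus M^{k/2}$ and the theory for binary codes \cite{LY2008}. A parallel
theorem for $\Z_{2k}$-codes is in \cite{YY2019}, and a recent account of the
general theory is in \cite[Section 4]{LamYu2026}. The occurrence of modules for
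a commutant in modules for the ambient algebra can also be derived from modular
invariance \cite[Theorem 2]{KM2015}. That result assumes the regularity of both
commuting subalgebras, and it does not give the decomposition above.

Our proof uses none of these tools. It rests on the isometry $\tau$ that
reverses the $k$ coordinates of $N$. We place the irreducible $M^0$-modules
$M^{i,j}$ in $V_{N^\circ}$ in such a way that $\tau$ fixes every vector of $M^j$
and maps $M^{i,j}$ onto $M^{k-i,j-i}$ (Lemma \ref{lem:tau}). Applying $\tau$ in
suitable tensor factors, we can then write down all endomorphisms of an induced
module. They multiply by the cocycle already used to define $V_{\Gamma_D}$
(Proposition \ref{prop:End}), so there is no unknown cocycle to determine.
Rationality, the classification, and the multiplicities follow from this one
computation. The Virasoro decomposition is replaced by the inequality
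$n^2 \ge n$ for integers $n$ (Lemma \ref{lem:T}).

Apart from standard facts on vertex operator algebras, we assume only the
properties (P1)--(P3) of $M^0$ listed in Section \ref{sec:K}, which \cite{AYY}
also takes from the literature. Several ingredients are borrowed. The lattice
model of $\Laff(k,0)$ is from \cite{DLY2009, DL1993}, the abstract isomorphism
$M^{i,j} \cong M^{k-i,j-i}$ is from \cite{DLY2009}, and $\Gamma_D$ is from
\cite{AYY2016, AYY}. Proposition \ref{prop:reciprocity} is a case of Frobenius
reciprocity \cite{CKM, KO2002, Yamauchi2004}. We prove it directly, which is easy
because the lattice supplies the induced module. The group $R_X$ below is what
is called the untwisted stabilizer in \cite{Bantay, FSS1996}. To our knowledge,
the computation of the endomorphism algebra by means of $\tau$ is new.

Sections \ref{sec:prelim} and \ref{sec:K} collect the background.
Section \ref{sec:Mij} contains three lemmas on $V_{N^\circ}$. We construct $M_D$
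in Section \ref{sec:MD} and determine its twisted modules in
Section \ref{sec:modules}. The results of \cite{AYY} are read off in
Section \ref{sec:cases}, and Section \ref{sec:examples} has two examples.
Statements of \cite{AYY} are cited with the numbering of the arXiv version.

\section{Preliminaries}\label{sec:prelim}

For the basic notions we refer to \cite{FHL1993, FLM1988, LL2004}. The dual of
a lattice $\Lambda$ is written $\Lambda^\circ$.

\subsection{Twisted modules}

Let $V$ be a vertex operator superalgebra, possibly with zero odd part. Let $W$
be a weak $g$-twisted $V$-module, where $g$ is an automorphism of finite order.
Our convention, which agrees with \cite{AYY}, is that the powers of $z$ in
$Y(u,z)$ lie in $s + \Z$ when $gu = \exp(2\pi\sqrt{-1}s)u$. We do not require
$W$ to be $\Z_2$-graded, but see Remark \ref{rem:graded}. For $A \subset V$ and
$S \subset W$, let $A \cdot S$ be the span of the coefficients of $Y(u,z)w$ for
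$u \in A$, $w \in S$. The next lemma is well known, cf.\
\cite[Section 4.5]{LL2004}.

\begin{lemma}\label{lem:basic}
\textup{(1)} $V \cdot S$ is a submodule of $W$.

\textup{(2)} If $V$ is irreducible as a module over itself, then
$Y(v,z)w \ne 0$ for all nonzero $v \in V$ and $w \in W$.
\end{lemma}

\begin{proof}
Let $u$ be an eigenvector of $g$, and take $n \in \Q$ with
$z^n Y(u,z)w \in W[[z]]$. The twisted Jacobi identity gives the weak
associativity \cite{Li1996}
\[
  (z_0+z_2)^n Y(u,z_0+z_2)Y(v,z_2)w = (z_2+z_0)^n Y(Y(u,z_0)v,z_2)w.
\]
On the left the powers of $z_2$ are bounded below, so we may multiply by
$(z_0+z_2)^{-n}$ and then substitute $z_0 - z_2$ for $z_0$. Hence each
coefficient of $Y(u,z_0)Y(v,z_2)w$ is a finite linear combination of
coefficients of the right hand side. This proves (1). On the right the powers
of $z_0$ are bounded below, so $Y(v,z)w = 0$ forces $Y(Y(u,z_0)v,z_2)w = 0$.
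Thus $\{ v \mid Y(v,z)w = 0 \}$ is a submodule of $V$. It does not contain $\1$
if $w \ne 0$, and (2) follows.
\end{proof}

\subsection{Lattice vertex operators}\label{subsec:lattice}

Fix a positive definite rational quadratic space with Heisenberg Fock space
$M(1)$. For a subset $S$ of the quadratic space, put
$V_S = \bigoplus_{\al \in S} M(1) \ot e^\al$. We write $\CY$ for the vertex
operator map of \cite[Chapter 8]{FLM1988} \emph{with the cocycle omitted}. Thus
\[
  \CY(e^\al,z) = E^-(-\al,z)E^+(-\al,z)e^\al z^{\al(0)},
  \qquad e^\al e^\be = e^{\al+\be},
\]
and the other $\CY(u,z)$ are the usual normally ordered products with
derivatives of Heisenberg fields. Three properties are visible from this
definition. If $u \in M(1) \ot e^\al$ and $w \in M(1) \ot e^\be$, then
$\CY(u,z)w \in z^{\la \al,\be \ra}(M(1) \ot e^{\al+\be})((z))$. An orthogonal
decomposition of the space splits $\CY$ into a tensor product. An isometry
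$\sigma$, acting by $\sigma(a \ot e^\al) = \sigma a \ot e^{\sigma\al}$, satisfies
\begin{equation}\label{eq:equivariance}
  \sigma \CY(u,z) = \CY(\sigma u,z)\sigma.
\end{equation}

Let $\Gamma$ be an integral lattice of full rank, and let
$\ep : \Gamma \times \Gamma \to \{\pm 1\}$ be bimultiplicative with
\begin{equation}\label{eq:cocycle}
  \ep(\al,\be)\ep(\be,\al) = (-1)^{\la \al,\be \ra + \la \al,\al \ra \la \be,\be \ra}.
\end{equation}
For $\lm \in \Q \ot \Gamma$ and $\al, \be \in \Gamma$, set
\begin{equation}\label{eq:lattice_module}
  Y(u,z)w = \ep(\al,\be)\CY(u,z)w,
  \qquad u \in M(1) \ot e^\al, \quad w \in M(1) \ot e^{\be+\lm}.
\end{equation}
For $\lm = 0$ this defines the simple lattice vertex operator superalgebra
$V_\Gamma$ \cite{FLM1988}, \cite[Section 5.4]{Kac1998}. For any $\lm$ it makes
$V_{\Gamma+\lm}$ a $V_\Gamma$-module twisted by $\exp(2\pi\sqrt{-1}\lm(0))$
\cite[Section 5]{Li1996}. Replacing $\lm$ by $\lm + \be_0$ with
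$\be_0 \in \Gamma$ gives an isomorphic module, as one sees on multiplying
$M(1) \ot e^{\be+\lm}$ by $\ep(\be,\be_0)$. If $S$ is a union of cosets of
$\Gamma$, we regard $V_S$ as the direct sum of these twisted modules.

\section{Parafermion vertex operator algebra $K(\mfsl_2,k)$}\label{sec:K}

We use the model of \cite[Section 4]{DLY2009}. Let $L$ be the lattice with an
orthogonal basis $\al_1, \ldots, \al_k$ of vectors of square norm $2$, and put
\[
  \gm = \al_1 + \cdots + \al_k, \qquad
  N = L \cap \gm^\perp, \qquad
  \dl_i = \tfrac{1}{2}(\al_1 + \cdots + \al_i) \quad (0 \le i \le k).
\]
All inner products in $L$ are even, so $V_L$ acts on $V_{L^\circ}$ by $\CY$
itself. The vectors
\[
  H = \gm(-1)\1, \qquad E = \sum_{q=1}^k e^{\al_q}, \qquad
  F = \sum_{q=1}^k e^{-\al_q}
\]
generate a subalgebra $\Vaff \cong \Laff(k,0)$ of $V_L$, which contains
$V_{\Z\gm}$. It is rational, and its irreducible modules $\Laff(k,i)$,
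$0 \le i \le k$, have conformal weights $i(i+2)/4(k+2)$ \cite{FZ1992}. Since
$e^{\dl_i}$ is a highest weight vector with $H_{(0)}$-eigenvalue $i$, we have
$\Vaff \cdot e^{\dl_i} \cong \Laff(k,i)$.

For $x \in L^\circ$, let $\bar{x} = x - \la x,\gm \ra \gm/2k \in N^\circ$. The
order of $\bar{\al}_k$ modulo $N$ is $k$. For $j \in \Z_k$, put
\[
  N^{(i,j)} = N + \bar{\dl}_i - j\bar{\al}_k, \qquad N^{(j)} = N^{(0,j)}.
\]
From $\la \bar{x},\bar{y} \ra = \la x,y \ra - \la x,\gm \ra \la y,\gm \ra/2k$
we get
\begin{equation}\label{eq:inner}
  \la N^{(p)}, N^{(i,j)} \ra \subset \frac{p(i-2j)}{k} + \Z, \qquad
  \la N^{(p)}, N^{(j)} \ra \subset -\frac{2pj}{k} + 2\Z.
\end{equation}

As $L$ is the disjoint union of the $k$ cosets $N + \Z\gm - j\al_k$, we have
\begin{equation}\label{eq:dec_lattice}
  V_{L+\dl_i} = \bigoplus_{j \in \Z_k} V_{N^{(i,j)}} \ot V_{\Z\gm + (i-2j)\gm/2k}.
\end{equation}
The second factors are inequivalent irreducible $V_{\Z\gm}$-modules. Hence
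there are subspaces $M^{i,j} \subset V_{N^{(i,j)}}$ such that
\begin{equation}\label{eq:dec_affine}
  \Vaff \cdot e^{\dl_i}
  = \bigoplus_{j \in \Z_k} M^{i,j} \ot V_{\Z\gm + (i-2j)\gm/2k}.
\end{equation}
Put $M^j = M^{0,j}$. Then $M^0 = K(\mfsl_2,k)$, and the $M^{i,j}$ are the
$M^0$-modules of the same name in \cite[Lemma 4.3]{DLY2009}. In this article
$M^{i,j}$ always means this particular subspace of $V_{N^\circ}$. We quote the
following results.

\medskip
\noindent (P1) $M^0$ is of CFT-type, simple, self-dual, $C_2$-cofinite, and
rational. Its central charge is $2(k-1)/(k+2)$ \cite{ALY2014, ALY2019, DLY2009}.

\smallskip
\noindent (P2) The $M^{i,j}$ are irreducible and exhaust the irreducible
$M^0$-modules. The only isomorphisms between modules with different labels are
$M^{i,j} \cong M^{k-i,j-i}$
\cite[Theorem 8.2]{ALY2014}, \cite[Theorem 4.4]{DLY2009}.

\smallskip
\noindent (P3) $M^p \boxtimes_{M^0} M^{i,j} \cong M^{i,j+p}$
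\cite[Section 4]{DW2016}.

\medskip
Let $T$ be the commutant of $\Vaff$ in $V_L$. It lies in $V_N$, because it
commutes with $H$. Its conformal vector is $\om_T = \om_L - \om_{\mathrm{aff}}$
\cite[Theorem 5.1]{FZ1992}, and that of $M^0$ is $\om_N - \om_T$. Here $\om_L$,
$\om_{\mathrm{aff}}$, and $\om_N$ are the conformal vectors of $V_L$, $\Vaff$,
and $V_N$. One has $T \cong K(\mfsl_k,2)$ \cite{Lam2014}, a fact which serves
here only to name $T$.

\section{Irreducible $K(\mfsl_2,k)$-modules in $V_{N^\circ}$}\label{sec:Mij}

In this section we show how the subspaces $M^{i,j}$ behave under $\CY$, under
the reversal of coordinates, and under $T$.

\begin{lemma}\label{lem:product}
If $u \in M^p$ and $w \in M^{i,j}$ are nonzero, then $\CY(u,z)w$ is nonzero and
its coefficients lie in $M^{i,j+p}$.
\end{lemma}

\begin{proof}
Represent $p$ and $j$ by integers, and let $a = e^{-p\gm/k}$ and
$b = e^{(i-2j)\gm/2k}$. Then $u \ot a \in \Vaff$ and
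$w \ot b \in \Vaff \cdot e^{\dl_i}$. The series
\[
  \CY(u \ot a,z)(w \ot b) = \CY(u,z)w \ot \CY(a,z)b
\]
is nonzero by Lemma \ref{lem:basic} (2) for $V_L$, and its coefficients lie in
\eqref{eq:dec_affine}. The component of $\CY(a,z)b$ along $e^{(i-2j-2p)\gm/2k}$
is a power of $z$. Taking this component gives the assertion.
\end{proof}

Let $\tau$ be the isometry $\al_q \mapsto \al_{k+1-q}$, $1 \le q \le k$. It
fixes $\gm$ and acts on $V_{N^\circ}$ as an involution.

\begin{lemma}\label{lem:tau}
\textup{(1)} $\tau$ commutes with $\CY(u,z)$ for all $u \in M^p$, $p \in \Z_k$.

\textup{(2)} $\tau M^{i,j} = M^{k-i,j-i}$.
\end{lemma}

\begin{proof}
Since $\tau$ fixes $H$, $E$, and $F$, it is the identity on $\Vaff$. It is also
the identity on the second factors in \eqref{eq:dec_affine}, and therefore on
each $M^p$. Now (1) follows from \eqref{eq:equivariance}.

We have $(F_{(0)})^i e^{\dl_i} = i!\, e^{-\dl_i}$, so $w = e^{-\bar{\dl}_i}$
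belongs to $M^{i,i}$. Moreover $\tau(-\dl_i) = \dl_{k-i} - \gm/2$, so
$\tau w = e^{\bar{\dl}_{k-i}}$ belongs to $M^{k-i,0}$. Take
$0 \ne u \in M^{j-i}$. By Lemma \ref{lem:product}, the series
$\tau\CY(u,z)w = \CY(u,z)\tau w$ is nonzero and has coefficients in both
$\tau M^{i,j}$ and $M^{k-i,j-i}$. By (1) and (P2), these are irreducible
$M^0$-submodules of $V_{N^\circ}$. Hence they coincide.
\end{proof}

\begin{lemma}\label{lem:T}
On $V_{N^{(j)}}$, the operator $(\om_T)_{(1)}$ is diagonalizable with
nonnegative eigenvalues, and its kernel is $M^j$. Moreover $t_{(n)}M^j = 0$ for
$t \in T$ and $n \ge 0$.
\end{lemma}

\begin{proof}
By \eqref{eq:dec_lattice} and \eqref{eq:dec_affine} for $i = 0$, it suffices to
prove the same assertions for $V_L$ and $\Vaff$ in place of $V_{N^{(j)}}$ and
$M^j$. The last one then holds by the definition of $T$.

Write $V_L$ as a direct sum of irreducible $\Vaff$-modules whose highest weight
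vectors are homogeneous in $V_L$. Consider a summand $\Laff(k,i)$ whose highest
weight vector has weight $d$ in $V_L$. This vector has a nonzero component in
some $M(1) \ot e^\be$ with $\be = \sum_q n_q\al_q$ and $\la \be,\gm \ra = i$. So
\[
  d \ge \sum_q n_q^2 \ge \sum_q n_q = i/2.
\]
Since $i \le k$, the scalar by which $(\om_T)_{(1)}$ acts on the summand is
\[
  d - \frac{i(i+2)}{4(k+2)} \ge d - \frac{i}{4} \ge \frac{d}{2}.
\]
It is positive unless $d = 0$, that is, unless the summand is $\Vaff$.
\end{proof}

\section{The lattice $\Gamma_D$ and the algebra $M_D$}\label{sec:MD}

Fix $\ell \ge 1$, and write $(\xi|\eta) = \sum_r \xi_r\eta_r \in \Z_k$ for
$\xi, \eta \in (\Z_k)^\ell$. For $\mu \in \{0, \ldots, k\}^\ell$ and
$\nu, \xi \in (\Z_k)^\ell$, put
\[
  M_{\mu,\nu} = \bigotimes_{r=1}^\ell M^{\mu_r,\nu_r} \subset V_{(N^\circ)^\ell},
  \qquad M_\xi = M_{\0,\xi}, \qquad N(\xi) = \prod_{r=1}^\ell N^{(\xi_r)}.
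\]
The properties (P1)--(P3) pass to $M_\0 = (M^0)^{\ot \ell}$. Namely, each weak
$M_\0$-module is a direct sum of irreducible ordinary modules
\cite[Theorem 4.5]{ABD2004}, \cite{DLM1997}, the irreducible modules are the
$M_{\mu,\nu}$ \cite[Section 4.7]{FHL1993}, and by \cite[Theorem 2.10]{ADL2005},
\begin{equation}\label{eq:fusion}
  M_\xi \boxtimes_{M_\0} M_{\mu,\nu} \cong M_{\mu,\nu+\xi}.
\end{equation}

For a subgroup $D$ of $(\Z_k)^\ell$, define
\[
  \Gamma_D = \bigcup_{\xi \in D} N(\xi), \qquad
  M_D = \bigoplus_{\xi \in D} M_\xi \subset V_{\Gamma_D}.
\]
By \eqref{eq:inner} we have
$\la N(\xi),N(\eta) \ra \subset -2(\xi|\eta)/k + 2\Z$. So the lattice $\Gamma_D$
is integral exactly when $2(\xi|\eta) = 0$ for all $\xi, \eta \in D$, and we
assume this from now on. There are two possibilities, which are the two cases
of \cite{AYY}.

\medskip\noindent
\textbf{Case A.} Every $\xi \in D$ has $(\xi|\xi) = 0$, and $\Gamma_D$ is even.
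(This condition already implies $2(\xi|\eta) = 0$.)

\smallskip\noindent
\textbf{Case B.} $k$ is even, some $\xi \in D$ has $(\xi|\xi) = k/2$, and
$\Gamma_D$ is odd.

\medskip
We treat them together until Section \ref{sec:cases}. Let
$[\xi,\eta] = 2(\xi|\eta)/k \in \Z_2$, and put
\[
  D^p = \{ \xi \in D \mid [\xi,\xi] = p \}, \qquad
  c(\xi,\eta) = (-1)^{[\xi,\eta] + [\xi,\xi][\eta,\eta]}.
\]
Then $c$ is bimultiplicative and $c(\xi,\xi) = 1$. Choose a basis $(e_a)$ of
$D/2D$. Define a bimultiplicative map $\ep : D \times D \to \{\pm 1\}$ by
$\ep(e_a,e_b) = c(e_a,e_b)$ for $a > b$ and $\ep(e_a,e_b) = 1$ for $a \le b$.
Then
\begin{equation}\label{eq:commutator}
  \ep(\xi,\eta)\ep(\eta,\xi) = c(\xi,\eta).
\end{equation}
The pullback of $\ep$ along $\Gamma_D \to \Gamma_D/N^\ell \cong D$ satisfies
\eqref{eq:cocycle}. We use it to define $V_{\Gamma_D}$ and the twisted modules
$V_{\Gamma_D+\lm}$.

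\begin{proposition}\label{prop:MD}
$M_D$ is the commutant of $T^{\ot \ell}$ in $V_{\Gamma_D}$. It is a
$C_2$-cofinite vertex operator superalgebra of CFT-type with the same conformal
vector as $M_\0$, and it is irreducible as a module over itself. For
$\xi \in D^p$, the space $M_\xi$ has parity $p$ and weights in $p/2 + \Z$.
\end{proposition}

\begin{proof}
Let $\om'$ be the conformal vector of $T^{\ot \ell}$. Lemma \ref{lem:T}, applied
in each tensor factor, shows that $M_D$ is the kernel of $\om'_{(1)}$ and that
$M_D$ commutes with $T^{\ot \ell}$. So $M_D$ is the commutant. Its conformal
vector is that of $V_{\Gamma_D}$ minus $\om'$, which is the conformal vector of
$M_\0$. Its weights and parities are those of $V_{\Gamma_D}$. This gives the
CFT-type property and the last assertion.

Irreducible modules for the $C_2$-cofinite algebra $M_\0$ are $C_2$-cofinite
\cite[Section 5]{ABD2004}, hence so is $M_D$. Finally, the $M_\xi$ are
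inequivalent irreducible $M_\0$-modules, so a nonzero $M_D$-submodule of $M_D$
contains some $M_\xi$. By Lemma \ref{lem:product},
$0 \ne M_{-\xi} \cdot M_\xi \subset M_\0$. The submodule therefore contains
$M_\0$, and with it $\1$.
\end{proof}

\section{Irreducible twisted $M_D$-modules}\label{sec:modules}

A character $\chi \in D^* = \Hom(D,\C^\times)$ is regarded as the automorphism of
$M_D$ that acts on $M_\xi$ by $\chi(\xi)$. By \eqref{eq:fusion}, $D$ acts on the
set $\Irr(M_\0)$ of classes of irreducible $M_\0$-modules. We write $\orbit_X$
for the orbit of $X$ and $D_X$ for its stabilizer.

\subsection{Induced modules in $V_{(N^\circ)^\ell}$}

Let $X = M_{\mu,\nu}$, and choose $\lm \in \prod_r N^{(\mu_r,\nu_r)}$. For
$\eta \in D$, the space $X^\eta = M_{\mu,\nu+\eta}$ lies in $V_{N(\eta)+\lm}$.
The cosets $N(\eta) + \lm$ are distinct, so we have a direct sum
\[
  I_X = \bigoplus_{\eta \in D} X^\eta \subset V_{\Gamma_D+\lm}.
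\]
On this subspace \eqref{eq:lattice_module} reads
\begin{equation}\label{eq:action}
  Y(u,z)w = \ep(\xi,\eta)\CY(u,z)w, \qquad u \in M_\xi, \quad w \in X^\eta.
\end{equation}
By Lemma \ref{lem:product}, the $M_\0$-submodule $M_\xi \cdot X^\eta$ is nonzero
and contained in $X^{\xi+\eta}$. Hence
\begin{equation}\label{eq:generate}
  M_\xi \cdot X^\eta = X^{\xi+\eta}.
\end{equation}
By \eqref{eq:inner}, for $\al \in N(\xi)$ and $\be \in \Gamma_D + \lm$ we have
\begin{equation}\label{eq:chi}
  \exp(2\pi\sqrt{-1}\la \al,\be \ra)
  = \exp(2\pi\sqrt{-1}(\xi|\mu-2\nu)/k).
\end{equation}
Denote this number by $\chi_X(\xi)$. Then $I_X$ is a $\chi_X$-twisted
$M_D$-module. By (P2) and the condition $2(\xi|\eta) = 0$, the character
$\chi_X$ depends only on $\orbit_X$.

\begin{proposition}\label{prop:reciprocity}
Let $W$ be a weak $\chi$-twisted $M_D$-module with $\chi \in D^*$, and let
$f : X^\eta \to W$ be a nonzero $M_\0$-homomorphism for some $\eta \in D$. Then
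$\chi = \chi_X$, and $f$ has a unique extension to an $M_D$-homomorphism
$I_X \to W$.
\end{proposition}

\begin{proof}
Fix $\xi \in D$. For $u \in M_\xi$ and $w \in X^\eta$, both $Y(u,z)w$ and
$Y_W(u,z)f(w)$ define intertwining operators for $M_\0$. The first is nonzero,
so by \eqref{eq:fusion} it exhibits $X^{\xi+\eta}$ as the fusion product of
$M_\xi$ and $X^\eta$. Hence there is an $M_\0$-homomorphism
$f_\xi : X^{\xi+\eta} \to W$ with
\begin{equation}\label{eq:f_xi}
  f_\xi(Y(u,z)w) = Y_W(u,z)f(w).
\end{equation}
(If $W$ has infinite length, apply the universal property to each irreducible
$M_\0$-summand. Only finitely many of the resulting maps are nonzero, as one
sees by evaluating them on one nonzero coefficient of $Y(u,z)w$.)
For nonzero $u$ and $w$, the right hand side of \eqref{eq:f_xi} is nonzero by
Lemma \ref{lem:basic} (2). Comparing powers of $z$ gives
$\chi(\xi) = \chi_X(\xi)$.

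The $f_\xi$ together form a linear map $I_X \to W$, which extends $f$ (take
$u = \1$). By \eqref{eq:generate} and \eqref{eq:f_xi}, its graph in the
$\chi$-twisted module $I_X \oplus W$ is
\[
  M_D \cdot \{ (w,f(w)) \mid w \in X^\eta \}.
\]
This is a submodule by Lemma \ref{lem:basic} (1), so the map is an
$M_D$-homomorphism. It is unique because $X^\eta$ generates $I_X$.
\end{proof}

The induced module $M_D \boxtimes_{M_\0} X$ of \cite{AYY} is a twisted module
$\bigoplus_{\xi \in D} W^\xi$ with $W^\xi \cong M_\xi \boxtimes_{M_\0} X$ and
$0 \ne M_\xi \cdot W^\eta \subset W^{\xi+\eta}$. We have just constructed such a
module, namely $I_X$. Any other is isomorphic to it, since the extension of an
isomorphism $X \to W^\0$ maps each $X^\xi$ onto $M_\xi \cdot W^\0 = W^\xi$. Thus
$I_X \cong M_D \boxtimes_{M_\0} X$.

\subsection{Endomorphisms of induced modules}

By (P2), a codeword $\zeta \in D$ belongs to $D_X$ if and only if
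$\zeta_r = \mu_r = k/2$ whenever $\zeta_r \ne 0$. For $\zeta \in D_X$, let
$\tau_\zeta$ act on $V_{(N^\circ)^\ell} = (V_{N^\circ})^{\ot \ell}$ as $\tau$ in
the factors with $\zeta_r \ne 0$, and as the identity in the others. Then
$\tau_\zeta\tau_{\zeta'} = \tau_{\zeta+\zeta'}$. By Lemma \ref{lem:tau},
$\tau_\zeta$ commutes with $\CY(u,z)$ for $u \in M_D$ and maps $X^\eta$ onto
$X^{\eta+\zeta}$. Define $t_\zeta : I_X \to I_X$ by
\[
  t_\zeta w = \ep(\eta,\zeta)\tau_\zeta w, \qquad w \in X^\eta,
\]
and put
\[
  R_X = \{ \zeta \in D_X \mid c(\zeta,\zeta') = 1 \text{ for all } \zeta' \in D_X \},
  \qquad m_X = [D_X : R_X]^{1/2}.
\]

\begin{proposition}\label{prop:End}
The maps $t_\zeta$, $\zeta \in D_X$, form a basis of $\CE = \End_{M_D}(I_X)$, and
\begin{equation}\label{eq:t_product}
  t_\zeta t_{\zeta'} = \ep(\zeta',\zeta) t_{\zeta+\zeta'}.
\end{equation}
The algebra $\CE$ is a product of $\abs{R_X}$ copies of $\Mat_{m_X}(\C)$.
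\end{proposition}

\begin{proof}
For $u \in M_\xi$ and $w \in X^\eta$, \eqref{eq:action} gives
\begin{align*}
  t_\zeta Y(u,z)w &= \ep(\xi+\eta,\zeta)\ep(\xi,\eta)\, \tau_\zeta\CY(u,z)w,\\
  Y(u,z)t_\zeta w &= \ep(\xi,\eta+\zeta)\ep(\eta,\zeta)\, \CY(u,z)\tau_\zeta w.
\end{align*}
The signs agree because $\ep$ is bimultiplicative, so $t_\zeta \in \CE$.
Likewise \eqref{eq:t_product} is the identity
$\ep(\eta+\zeta',\zeta)\ep(\eta,\zeta') = \ep(\zeta',\zeta)\ep(\eta,\zeta+\zeta')$.
The $t_\zeta$ are linearly independent, as they send $X$ onto different summands
of $I_X$. They span $\CE$, because Proposition \ref{prop:reciprocity} gives
\[
  \dim \CE = \dim \Hom_{M_\0}(X,I_X) = \abs{D_X}.
\]

The rest is the familiar structure of a twisted group algebra. The finite group
$\{\pm t_\zeta\}$ spans $\CE$, so $\CE$ is semisimple. By \eqref{eq:commutator}
and \eqref{eq:t_product}, $t_\zeta t_{\zeta'} = c(\zeta,\zeta')t_{\zeta'}t_\zeta$.
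Hence the center has the basis $t_\zeta$, $\zeta \in R_X$, and there are
$\abs{R_X}$ simple factors. Each character $\psi$ of $D_X$ gives an automorphism
$t_\zeta \mapsto \psi(\zeta)t_\zeta$ of $\CE$, and only scalars are fixed by all
of these. So the sum of an orbit of primitive central idempotents is $1$. The
simple factors are therefore permuted transitively, and each has dimension
$\abs{D_X}/\abs{R_X}$.
\end{proof}

\subsection{Classification}

\begin{theorem}\label{thm:decomp}
For $X \in \Irr(M_\0)$, there are inequivalent irreducible $\chi_X$-twisted
$M_D$-modules $U^s$, $1 \le s \le \abs{R_X}$, such that
\[
  M_D \boxtimes_{M_\0} X \cong I_X
  \cong \bigoplus_{s=1}^{\abs{R_X}} (U^s)^{\oplus m_X}.
\]
As an $M_\0$-module, each $U^s$ is isomorphic to
$\bigoplus_{Z \in \orbit_X} Z^{\oplus m_X}$.
\end{theorem}

\begin{proof}
Let $W$ be a submodule of $I_X$. The right ideal
$J = \{ f \in \CE \mid f(I_X) \subset W \}$ of the semisimple algebra $\CE$
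equals $e\CE$ for an idempotent $e$. As an $M_\0$-module, $W$ is a sum of copies
of the $X^\eta$. So Proposition \ref{prop:reciprocity} gives
$W = \sum_{f \in J} f(I_X) = e(I_X)$, and $W$ is a direct summand. Thus $I_X$ is
completely reducible. By Schur's lemma, the number of its inequivalent
constituents and their multiplicities are the number and the sizes of the matrix
factors in Proposition \ref{prop:End}. Finally,
$\dim \Hom_{M_\0}(X^\eta,U^s) = \dim \Hom_{M_D}(I_X,U^s) = m_X$.
\end{proof}

\begin{theorem}\label{thm:classification}
Let $\chi \in D^*$.

\textup{(1)} Each weak $\chi$-twisted $M_D$-module is a direct sum of
irreducible summands of the modules $I_X \subset V_{(N^\circ)^\ell}$ with
$\chi_X = \chi$.

\textup{(2)} Up to isomorphism there are exactly $\sum \abs{R_X}$ irreducible
$\chi$-twisted $M_D$-modules, the sum being over the orbits $\orbit_X$ with
$\chi_X = \chi$.

\textup{(3)} If $\chi$ is trivial on a subgroup $C$ of $D$, then all of these
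modules occur in $V_{(\Gamma_C)^\circ}$.
\end{theorem}

\begin{proof}
A weak $\chi$-twisted module is a sum of irreducible $M_\0$-submodules. By
Proposition \ref{prop:reciprocity} it is a sum of homomorphic images of modules
$I_X$ with $\chi_X = \chi$, and one $X$ from each orbit suffices. Modules coming
from different orbits have no irreducible $M_\0$-submodule in common. So (1) and
(2) follow from Theorem \ref{thm:decomp}. If $\chi_X$ is trivial on $C$, then
\eqref{eq:chi} says that $\Gamma_D + \lm \subset (\Gamma_C)^\circ$, which
gives (3).
\end{proof}

\begin{remark}
The irreducible summands of $I_X$ are explicit. Let $B$ be maximal among the
subgroups of $D_X$ with $c(B,B) = 1$. The $t_\zeta$, $\zeta \in B$, span a
semisimple subalgebra of $\CE$ that is its own centralizer. Its primitive
idempotents are therefore primitive in $\CE$, and the joint eigenspaces of these
$t_\zeta$ in $I_X$ are irreducible.
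\end{remark}

\section{Irreducible $M_D$-modules: Cases A and B}\label{sec:cases}

We now specialize to the two cases. The following two theorems contain
\cite[Eq.\ (7.4) and Theorems 7.3, 8.6, 8.7, 8.9, 8.10, 8.12, 9.1]{AYY}. For a
subgroup $C$ of $(\Z_k)^\ell$, let
$C^\perp = \{ \eta \in (\Z_k)^\ell \mid (C|\eta) = 0 \}$.

\begin{theorem}\label{thm:A}
Let $D$ be in Case A.

\textup{(1)} The commutant of $T^{\ot \ell} \cong K(\mfsl_k,2)^{\ot \ell}$ in
$V_{\Gamma_D}$ is $M_D$. This vertex operator algebra has central charge
$2\ell(k-1)/(k+2)$. It is of CFT-type, simple, self-dual, $C_2$-cofinite, and
rational.

\textup{(2)} Every module $M_D \boxtimes_{M_\0} X$ with $X \in \Irr(M_\0)$, and
every irreducible $\chi$-twisted $M_D$-module with $\chi \in D^*$, occurs in
$V_{(N^\circ)^\ell}$. The untwisted ones occur in $V_{(\Gamma_D)^\circ}$.

\textup{(3)} The decomposition of $M_D \boxtimes_{M_\0} X$ and the number of
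irreducible $\chi$-twisted modules are given by Theorems \ref{thm:decomp} and
\ref{thm:classification} with $R_X = D_X \cap D_X^\perp$. In particular,
$M_D \boxtimes_{M_\0} X$ is irreducible if $D_X = 0$, which is always so for odd
$k$. If $k \equiv 0 \pmod 4$, then $R_X = D_X$ and $m_X = 1$.
\end{theorem}

\begin{proof}
Rationality is Theorem \ref{thm:classification} (1) for $\chi = 1$. The
contragredient module $(M_D)'$ is irreducible and contains
$(M_\0)' \cong M_\0$. Since $I_{M_\0} = M_D$, Proposition \ref{prop:reciprocity}
gives $M_D \cong (M_D)'$. The rest of (1) is Proposition \ref{prop:MD}.
Assertion (2) follows from the construction of $I_X$, \eqref{eq:chi}, and
Theorem \ref{thm:classification}.

In Case A we have $c(\zeta,\zeta') = 1$ if and only if $(\zeta|\zeta') = 0$, so
$R_X = D_X \cap D_X^\perp$. A nonzero entry of a word in $D_X$ equals $k/2$.
Hence $D_X = 0$ for odd $k$. If $4$ divides $k$, then $k$ divides $(k/2)^2$, and
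$D_X \subset D_X^\perp$.
\end{proof}

\begin{theorem}\label{thm:B}
Let $D$ be in Case B.

\textup{(1)} The commutant $M_D$ of $T^{\ot \ell}$ in $V_{\Gamma_D}$ is a simple
vertex operator superalgebra. Its even part is $M_{D^0}$, and its odd part
$\bigoplus_{\xi \in D^1} M_\xi$ has weights in $1/2 + \Z$.

\textup{(2)} Every irreducible $M_D$-module, untwisted or twisted by the parity
automorphism, occurs in $V_{(\Gamma_{D^0})^\circ}$. The untwisted ones occur
already in $V_{(\Gamma_D)^\circ}$.
\end{theorem}

\begin{proof}
Apply Proposition \ref{prop:MD}, and Theorem \ref{thm:classification} (3) with
$C = D^0$ and $C = D$.
\end{proof}

Theorems \ref{thm:decomp} and \ref{thm:classification} also give the number of
irreducible modules in Case B and their multiplicities over $M_\0$.

\begin{remark}\label{rem:graded}
Theorem \ref{thm:B} (2) also holds for irreducible $\Z_2$-graded modules $W$.
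Take $X$ inside a homogeneous part of $W$, and grade $I_X$ through $D/D^0$ so
that $X$ has the same parity as in $W$. The surjection $I_X \to W$ of
Proposition \ref{prop:reciprocity} then preserves parity. It has a section by
Theorem \ref{thm:decomp}, and the even part of this section is again an
$M_D$-linear section.
\end{remark}

\section{Examples}\label{sec:examples}

We compare the formulas with two algebras whose modules are known.

Let $k = 4$, $\ell = 1$, and $D = \{0,2\}$, so that $M_D \cong V_{\sqrt{6}\Z}$
\cite[Section 10]{AYY}. The character of $X = M^{i,j}$ is trivial exactly when
$i$ is even. Such modules form two free orbits $\{M^0,M^2\}$, $\{M^1,M^3\}$ and
two fixed points $M^{2,0}$, $M^{2,1}$. At a fixed point $t_2 = \tau$, and $I_X$
splits into the two eigenspaces of $\tau$. We obtain $1+1+2+2 = 6$ irreducible
modules, one for each coset of $\sqrt{6}\Z$ in its dual.

Let $k = 2$, and let $D$ be the even weight code of length $3$. Then $M_D$ is
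the even part of three free fermions, that is, $\Laff(2,0)$. For
$X = L(1/2,1/16)^{\ot 3}$ we have $\chi_X = 1$, $D_X = D$, and $R_X = 0$. The
three maps $t_\zeta$ with $\zeta \ne \0$ anticommute, and $\CE \cong \Mat_2(\C)$.
So exactly one irreducible module contains $X$, and it contains $X$ twice. It
is $\Laff(2,1)$, whose top level has dimension $2$ and weight $3/16$.

\end{document}
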